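\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \cM {\mathcal M}
\def \cI {\mathcal I}
\def \cR {\mathcal R}
\def \cE {\mathcal E}
\def \eps {\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Needle decompositions by averaging along rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klartag's localization theorem for weighted Riemannian manifolds,
in its full generality. Sliding points along the transport rays of a Lipschitz function
defines a flow, and the Jacobian of this flow is the density of the needle. The disintegration
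formula then follows from Fubini's theorem, with no need to parametrize the family of rays.
The first moment assumption of the original theorem turns out to be unnecessary.
\end{abstract}

\tableofcontents

\section{Introduction}

A {\it needle decomposition} expresses a measure as a mixture of one-dimensional measures
that inherit its convexity properties, while respecting a prescribed linear constraint.
In Euclidean space and on the sphere, such decompositions were obtained through repeated
bisection by Payne and Weinberger \cite{PW}, Gromov and Milman \cite{GM} and Lov\'asz and
Simonovits \cite{LS}. Klartag \cite{K} discovered that on a Riemannian manifold, the rays
of the Monge transport problem can serve as the needles. The aim of this note is to prove
his theorem in a few pages, using only textbook facts.

\medskip
Throughout, $\cM$ is a smooth Riemannian manifold without boundary, of dimension $n \geq 2$,
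with distance function $d$ and volume measure $\lambda$. A {\it minimizing geodesic} is a
distance-preserving map from an interval of $\RR$ into $\cM$. We assume that $\cM$ is
{\it geodesically-convex}: every pair of points lies on a minimizing geodesic.
Completeness is not assumed. We fix a smooth function $\rho$ on $\cM$ and put
$d\mu = e^{-\rho} d\lambda$. For $N \in (-\infty, 1) \cup [n, +\infty]$ set
$$ \Ric_{\mu, N}(v,v) = \Ric(v,v) + \Hess \rho\,(v,v) - \frac{(\partial_v \rho)^2}{N-n}
\qquad \qquad (v \in T\cM). $$
Fractions with an infinite denominator are read as zero. The value $N = n$ is allowed only
for constant $\rho$, and then the last term is omitted. The condition $CD(\kappa, N)$,
where $\kappa \in \RR$, requires that $\Ric_{\mu,N}(v,v) \geq \kappa$ for all unit vectors $v$.

\begin{definition}
A ``$CD(\kappa,N)$-needle'' is a measure of the form $\gamma_*(e^{-\Psi(t)} dt)$, where
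$\gamma: A \to \cM$ is a minimizing geodesic on a non-empty open interval, and
$\Psi: A \to \RR$ is a smooth function with
$$ \Psi'' \geq \kappa + \frac{(\Psi')^2}{N-1}. $$
\end{definition}

\begin{theorem}[``Localization theorem'']
Suppose that $(\cM, d, \mu)$ satisfies $CD(\kappa,N)$, with $\kappa \in \RR$ and
$N \in (-\infty,1) \cup [n,+\infty]$. Let $f \in L^1(\mu)$ have integral zero.
Then one can find a partition $\Omega$ of $\cM$, a measure $\nu$ on $\Omega$ and measures
$\mu_{\cI}$ on $\cM$, indexed by $\cI \in \Omega$, with the following properties:
\begin{enumerate}
\item[(i)] If $E \subseteq \cM$ is measurable, then $\cI \mapsto \mu_{\cI}(E)$ is defined
$\nu$-almost everywhere, it is $\nu$-measurable, and $\mu(E) = \int_\Omega \mu_{\cI}(E) \, d\nu(\cI)$.
\item[(ii)] Almost every $\cI \in \Omega$ is the image of a minimizing geodesic and carries
the measure $\mu_{\cI}$, which is a $CD(\kappa,N)$-needle unless $\cI$ is a single point.
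\item[(iii)] $\int_{\cI} f \, d\mu_{\cI} = 0$ for almost every $\cI \in \Omega$.
\end{enumerate}
\label{thm_loc}
\end{theorem}

This is Theorem 1.2 of \cite{K}, where it is assumed in addition that
\begin{equation}
\int_{\cM} |f(x)| \, d(x_0,x) \, d\mu(x) < \infty \qquad \qquad \text{for some } x_0 \in \cM.
\label{eq_moment}
\end{equation}
We also recover the two companion results, Theorems 1.4 and 1.5 of \cite{K}, which describe
the partition. The {\it strain set} $S$ of a $1$-Lipschitz function $u: \cM \to \RR$ consists of
the points $x$ that admit $x_-, x_+ \in \cM \setminus \{x\}$ with
$$ u(x) - u(x_-) = d(x_-, x), \qquad \qquad u(x_+) - u(x) = d(x, x_+). $$
We will see that $S$ is a Borel set, on which $|u(x) - u(y)| = d(x,y)$ is an equivalence
relation. Its classes are called the {\it rays} of $u$. Let $\cR$ be the set of rays and let
$\pi: S \to \cR$ be the quotient map. (In \cite{K}, the sets $S$ and $\cR$ are denoted by
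$\mathit{Strain}[u]$ and $T^{\circ}[u]$.)

\begin{theorem}[``Conditioning on rays'']
Let $(\cM,d,\mu)$ be as in Theorem \ref{thm_loc} and let $u: \cM \to \RR$ be any $1$-Lipschitz
function. Then there are a measure $\nu$ on $\cR$ and measures $\{\mu_{\cI}\}_{\cI \in \cR}$
on $\cM$ for which the following hold:
\begin{enumerate}
\item[(i)] The preimage under $\pi$ of a $\nu$-measurable set is measurable.
\item[(ii)] If $E \subseteq \cM$ is measurable, then $\cI \mapsto \mu_{\cI}(E)$ is defined
$\nu$-almost everywhere, it is $\nu$-measurable, and
$\mu(E \cap S) = \int_{\cR} \mu_{\cI}(E) \, d\nu(\cI)$.
\item[(iii)] For almost every $\cI \in \cR$, the measure $\mu_{\cI}$ is a $CD(\kappa,N)$-needle,
whose geodesic $\gamma$ has image $\cI$ and satisfies $u(\gamma(t)) \equiv t$.
\end{enumerate}
\label{thm_cond}
\end{theorem}

Let us call a $1$-Lipschitz function $u$ a {\it guiding function} for $f$ if
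\begin{equation}
\int_{\cM} (v - u) f \, d\mu \leq 0 \qquad \text{whenever $v$ is $1$-Lipschitz and $v-u$ is bounded.}
\label{eq_guide}
\end{equation}

\begin{theorem}[``Guiding functions'']
In the setting of Theorem \ref{thm_loc}:
\begin{enumerate}
\item[(A)] A guiding function for $f$ exists. If (\ref{eq_moment}) holds, then
$\int v f \, d\mu$ has a maximum over all $1$-Lipschitz functions $v$, and every maximizer
is a guiding function.
\item[(B)] If $u$ is a guiding function, then $f = 0$ almost everywhere outside its strain set.
Moreover, any $\nu$ and $\{\mu_{\cI}\}$ with the properties listed in Theorem \ref{thm_cond}
satisfy $\int_{\cI} f \, d\mu_{\cI} = 0$ for almost every $\cI \in \cR$.
\item[(C)] If $u$ is a guiding function, then Theorem \ref{thm_loc} holds for the partition into
the rays of $u$ and the single points of $\cM \setminus S$. Each of its elements is the image of
a minimizing geodesic with $u(\gamma(t)) \equiv t$.
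\end{enumerate}
\label{thm_guide}
\end{theorem}

Most of the work in \cite{K} goes into Theorem \ref{thm_cond}. There, a geometric lemma of
Feldman and McCann \cite{FM} and Whitney's extension theorem are used to construct
$C^{1,1}$-hypersurfaces across the rays. The rays are then sorted into countably many disjoint
``clusters of continuous length'', each cluster is parametrized over a hypersurface, and the
resulting decompositions are glued. Assouline \cite{A} extended the theorem to Tonelli Lagrangians
and simplified the regularity step, while keeping the ray clusters. The further extension by
Assouline and Manini \cite{AM} rests on \cite{A}. A second route, due to Cavalletti and Mondino
\cite{CM} and adapted to Finsler manifolds by Ohta \cite{O}, combines the abstract disintegration
theorem with the formulation of $CD(\kappa,N)$ through $L^2$-optimal transport. It applies to
non-smooth spaces, but it does not give smooth densities, and these two papers assume
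completeness and a smaller range of $N$.

\medskip
Our proof uses no hypersurfaces, no clusters and no abstract disintegration theorem.
We work with the flow $\Phi_t(x) = \exp_x(t \nabla u(x))$ on the whole strain set, and with its
Jacobian $J_x(t)$ relative to $\mu$. Almost every {\it point} $x \in S$ defines a measure
$J_x(t) dt$ on its own ray. By Fubini's theorem, $\mu|_S$ is an average of these measures.
The group law of the flow does the rest. It shows that $J_x$ has no zeros, because $\Phi_{-t}$
inverts $\Phi_t$. It shows that two points of one ray define proportional measures. Finally,
it reduces the curvature inequality to the single time $t=0$, where it is read off a Taylor expansion.

\medskip
Several ingredients are borrowed, and are reproved here. Lemma \ref{lem_lip} is a standard
argument of weak KAM theory, see Fathi \cite{F}, and see Bernard and Buffoni \cite{BB} and Figalli
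\cite{Fi} for its role in the Monge problem. The use of Jacobi fields to differentiate a non-smooth
transport map follows Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS}. The computation
in Lemma \ref{lem_curv} is the infinitesimal form of the estimate of Heintze and Karcher \cite{HK},
with the weight treated as in \cite{K}. Averaging against a function that has integral one on every
orbit is a classical way to construct quotient measures for group actions
\cite[Chapter VII, \S 2]{B}; we have not seen it applied to needle decompositions. The idea of
disjoint translates in Lemma \ref{lem_ends} comes from Bianchini and Cavalletti \cite{BC}.
Lemma \ref{lem_balance} is the mass balance argument of Evans and Gangbo \cite{EGangbo}, which is
also the one used in \cite{K}. We remove (\ref{eq_moment}) by compactness, in the spirit of
McCann's treatment \cite{M} of the quadratic cost.

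\medskip
All measures are understood to be completed, and a measurable subset of $\cM$ is a
Lebesgue-measurable one. Since $\cM$ is connected, it is second-countable and $\sigma$-compact.
A map $F$ defined on a subset $E \subseteq \cM$ is differentiable at $x \in E$ if, in charts,
$F(y) = F(x) + DF(x)(y-x) + o(|y-x|)$ as $y \to x$ within $E$, for a linear map $DF(x)$.
Apart from basic Riemannian geometry and measure theory, we use the following three facts about a Borel set
$E \subseteq \cM$. They follow from their Euclidean versions \cite[Sections 1.7, 3.1, 3.3]{EG}
by working in charts and extending Lipschitz maps.
\begin{enumerate}
\item {\it Lebesgue's theorem.} Almost every point of $E$ is a density point of $E$.
\item {\it Rademacher's theorem.} A locally-Lipschitz map from $E$ to a manifold is differentiable
almost everywhere in $E$, and its differential is measurable.
\item {\it The area formula.} A locally-Lipschitz map $F: E \to \cM$ takes null sets to null sets.
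If it is one-to-one, then $\int_E (g \circ F) \, |\det DF| \, d\lambda = \int_{F(E)} g \, d\lambda$
for every Borel function $g \geq 0$.
\end{enumerate}

\section{Regularity of the ray flow}
\label{sec_reg}

In this section and the next, $u: \cM \to \RR$ is an arbitrary $1$-Lipschitz function.

\subsection{Calibrated curves}

A curve $\gamma$, defined on an interval of positive length, is {\it calibrated} if it is
$1$-Lipschitz and $u(\gamma(t)) - t$ is constant. Since $u$ is $1$-Lipschitz, such a curve is
a minimizing geodesic, and in particular it is smooth. A concatenation of calibrated curves is
calibrated. If $\gamma: [a,b] \to \cM$ is $1$-Lipschitz and $u(\gamma(b)) - u(\gamma(a)) = b-a$,
then $\gamma$ is calibrated, because $u(\gamma(t)) - t$ is non-increasing. By geodesic convexity,
two distinct points with $|u(x) - u(y)| = d(x,y)$ are therefore joined by a calibrated curve.
Thus $S$ is the union of the images of all calibrated curves defined on open intervals.

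\medskip
For $a < 0 < b$, let $S_{a,b}$ be the set of all points $\gamma(0)$, where $\gamma$ is a
calibrated curve defined on an open interval containing $[a,b]$. Then $S$ is the union of the
sets $S_{a,b}$ with rational $a$ and $b$. These sets are Borel. Indeed, consider the unit vectors
$v \in T\cM$ for which $\exp(tv)$ is defined for all $t \in [a,b]$, and
$u(\exp(bv)) - u(\exp(av)) = b-a$. They form a relatively closed subset of an open set in $T\cM$,
so their base points form a $\sigma$-compact set $P_{a,b}$, and
$S_{a,b} = \bigcup_{k \geq 1} P_{a - 1/k, \, b + 1/k}$.

\medskip
When working in a chart, we write $u'$ for the vector of partial derivatives of $u$, and we use
the Euclidean norm and scalar product of the chart.

\begin{lemma}
Let $a < 0 < b$. The function $u: \cM \to \RR$ is differentiable at each point of $S_{a,b}$, and
$\nabla u: S_{a,b} \to T\cM$ is locally-Lipschitz. Moreover, in any chart around any point
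$p \in \cM$, there are a coordinate ball $U$ centered at $p$ and a constant $C$ such that
\begin{equation}
|u(y) - u(x) - u'(x) \cdot (y-x)| \leq C |y-x|^2 \qquad \qquad (x \in U \cap S_{a,b}, \ y \in U).
\label{eq_taylor}
\end{equation}
\label{lem_lip}
\end{lemma}

\begin{proof}
Let $W$ be a neighborhood of $p$ such that $d$ is smooth on $W \times W$ off the diagonal.
Pick $0 < r < \min\{-a, b\}$ so that the closed metric ball of radius $2r$ about $p$ is a compact
subset of $W$. Let $U$ be a coordinate ball centered at $p$, relatively compact in the chart and
lying within distance $r/3$ of $p$. By compactness, the functions $d(q, \cdot)$ with
$2r/3 \leq d(p,q) \leq 4r/3$ have uniformly bounded second derivatives in $U$.

Let $x = \gamma(0) \in U \cap S_{a,b}$, with $\gamma$ as in the definition of $S_{a,b}$.
The bound just mentioned applies to $q = \gamma(\pm r)$. Since $u(\gamma(\pm r)) = u(x) \pm r$,
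$$ r - d(\gamma(r), y) \, \leq \, u(y) - u(x) \, \leq \, d(\gamma(-r), y) - r \qquad \qquad (y \in U). $$
The two outer functions of $y$ are smooth and they touch at $y = x$, so they have the same
differential there. By Taylor's theorem, $u$ is differentiable at $x$ and (\ref{eq_taylor}) holds.

Write $e(x,y) = u(y) - u(x) - u'(x) \cdot (y-x)$. If $x, y \in S_{a,b}$ are close to $p$
and $|z| = |y-x|$, then $y + z \in U$ and
$$ (u'(y) - u'(x)) \cdot z = e(x,y+z) - e(x,y) - e(y,y+z) \leq 6C |y-x|^2. $$
Maximizing over $z$, we get $|u'(y) - u'(x)| \leq 6C|y-x|$.
\end{proof}

For $x \in S$ define
$$ \Phi_t(x) = \exp_x(t \nabla u(x)), $$
whenever the right-hand side exists. Let $\gamma$ be any calibrated curve with $\gamma(0) = x \in S$.
Then $\langle \nabla u(x), \dot{\gamma}(0) \rangle = 1$ and $|\nabla u(x)| \leq 1$, so
$\dot{\gamma}(0) = \nabla u(x)$ and $\gamma(t) = \Phi_t(x)$. All such curves are therefore
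restrictions of a single maximal one. Let $A_x \subseteq \RR$ be the interior of its domain, so that
$S_{a,b} = \{ x \in S \, ; \, [a,b] \subseteq A_x \}$. For $s \in A_x$ the point $\Phi_s(x)$
belongs to $S$, and shifting the parameter of the maximal curve gives the group law
\begin{equation}
A_{\Phi_s(x)} = A_x - s, \qquad \qquad \Phi_t(\Phi_s(x)) = \Phi_{s+t}(x) \qquad (s+t \in A_x).
\label{eq_group}
\end{equation}
A calibrated curve joining two points of $S$ can be prolonged past both of them, by concatenation.
Hence $x, y \in S$ satisfy $|u(x) - u(y)| = d(x,y)$ exactly when $y = \Phi_t(x)$ for some
$t \in A_x$. By (\ref{eq_group}) this is an equivalence relation, and the ray of $x$ is the orbit
$\{ \Phi_t(x) \, ; \, t \in A_x \}$. Lemma \ref{lem_lip} and (\ref{eq_group}) also show that
for $0, t \in (a,b)$,
\begin{equation}
\Phi_t: S_{a,b} \to S_{a-t, \, b-t} \quad \text{is locally-Lipschitz, with locally-Lipschitz inverse } \Phi_{-t}.
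\label{eq_bilip}
\end{equation}

\subsection{The Hessian at a regular point}

\begin{definition}
A point $x \in S$ is ``regular'' if, for each set $S_{a,b}$ that contains it, $x$ is a density
point of $S_{a,b}$ and the restriction of $\nabla u$ to $S_{a,b}$ is differentiable at $x$.
\end{definition}

It is enough to check this for rational $a$ and $b$, since for any $x \in S_{a,b}$ there are
rational pairs with $x \in S_{a',b'} \subseteq S_{a,b} \subseteq S_{a'',b''}$. By Lemma \ref{lem_lip}
and the theorems of Lebesgue and Rademacher, almost every point of $S$ is regular.
We will use density only through the following consequence. In a chart around a regular point
$x \in S_{a,b}$,
\begin{equation}
\text{for each } z \in \RR^n, \text{ the set } S_{a,b} \text{ contains points } x + rz + o(r) \text{ as } r \to 0^+.
\label{eq_dense}
\end{equation}
In particular, the differential at $x$ of a map defined on $S_{a,b}$ is unique. Write
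$H_x: T_x\cM \to T_x\cM$ for the covariant derivative at $x$ of the restriction of $\nabla u$ to
$S_{a,b}$. It does not depend on $a$ and $b$, as the intersection of two sets of the form $S_{a,b}$
is again of this form.

\begin{lemma}
If $x$ is regular, then $H_x$ is symmetric and $H_x \nabla u(x) = 0$.
\label{lem_sym}
\end{lemma}

\begin{proof}
Fix a set $S_{a,b}$ containing $x$. The geodesic $t \mapsto \Phi_t(x)$ stays in $S_{a,b}$ for
small $|t|$, and its velocity field is $\nabla u$. Hence $H_x \nabla u(x) = 0$.

In normal coordinates centered at $x$ we have $u'(y) = u'(0) + H_x y + o(|y|)$ for $y \in S_{a,b}$.
Consider a closed polygon $z_0, z_1, \ldots, z_m = z_0$ in $\RR^n$. By (\ref{eq_dense}) we may choose
$y_i = r z_i + o(r)$ in $S_{a,b}$, with $y_m = y_0$. Apply (\ref{eq_taylor}) to each pair $y_i, y_{i+1}$
and sum. The increments of $u$ add up to zero, and so do those of $y \mapsto u'(0) \cdot y$. Therefore
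$$ \Big| \sum_{i=0}^{m-1} (u'(y_i) - u'(0)) \cdot (y_{i+1} - y_i) \Big| \leq C \sum_{i=0}^{m-1} |y_{i+1} - y_i|^2. $$
Dividing by $r^2$ and letting $r \to 0^+$, we obtain
$$ \Big| \sum_{i=0}^{m-1} H_x z_i \cdot (z_{i+1} - z_i) \Big| \leq C \sum_{i=0}^{m-1} |z_{i+1} - z_i|^2. $$
Now let the polygon run through finer and finer subdivisions of the boundary of the triangle with
vertices $0, \xi, \eta$. The right-hand side tends to zero. The sum on the left tends to
$\oint H_x z \cdot dz = (H_x \xi \cdot \eta - H_x \eta \cdot \xi)/2$, which must therefore vanish
for all $\xi, \eta \in \RR^n$.
\end{proof}

\section{Conditioning the measure by averaging along the flow}
\label{sec_cond}

\subsection{The Jacobian and Ricci curvature}

Let $x$ be regular and let $t \in A_x$. Choose $[a,b] \subseteq A_x$ with $0, t \in (a,b)$.
On $S_{a,b}$, the map $\Phi_t$ is the composition of $\nabla u$ with the smooth map
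$v \mapsto \exp(tv)$, whose differential is given by Jacobi fields. By the chain rule,
$\Phi_t|_{S_{a,b}}$ is differentiable at $x$, and $D\Phi_t(x) \xi$ is the value at time $t$ of the
Jacobi field along the ray with initial value $\xi$ and initial derivative $H_x \xi$. In a parallel
orthonormal frame along the ray, $D\Phi_t(x)$ is thus represented by the solution $Y(t)$ of
\begin{equation}
Y'' + R Y = 0, \qquad Y(0) = \mathrm{Id}, \qquad Y'(0) = H_x.
\label{eq_jacobi}
\end{equation}
Here $R(t)$ is the matrix of the curvature operator along the ray, whose trace is the Ricci
curvature in the direction of the ray. The Jacobian of the flow with respect to $\mu$ is
$$ J_x(t) = e^{\rho(x) - \rho(\Phi_t(x))} \, |\det D\Phi_t(x)| \qquad \qquad (t \in A_x). $$

\begin{lemma}
Let $x$ be regular. Then $J_x$ is positive and smooth on all of $A_x$. If $s \in A_x$ and
$\Phi_s(x)$ is regular as well, then
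\begin{equation}
J_x(s+t) = J_x(s) \, J_{\Phi_s(x)}(t) \qquad \qquad (s + t \in A_x).
\label{eq_cocycle}
\end{equation}
\label{lem_jac}
\end{lemma}

\begin{proof}
Let $t, a, b$ be as above. By (\ref{eq_bilip}), there is a constant $C$ with
$d(x,y) \leq C d(\Phi_t(x), \Phi_t(y))$ for all $y \in S_{a,b}$ near $x$. In view of (\ref{eq_dense}),
the linear map $D\Phi_t(x)$ is one-to-one. So the smooth function $\det Y$ has no zeros in $A_x$,
which proves the first assertion. For the second, choose $[a,b] \subseteq A_x$ with
$0, s, s+t \in (a,b)$, and apply the chain rule to the composition of
$\Phi_s: S_{a,b} \to S_{a-s, \, b-s}$ and $\Phi_t: S_{a-s, \, b-s} \to \cM$.
\end{proof}

\begin{lemma}
Let $x$ be regular and set $v = \nabla u(x)$. Then $\Psi_x = -\log J_x$ satisfies
$$ \Psi_x''(0) \geq \Ric_{\mu,N}(v,v) + \frac{\Psi_x'(0)^2}{N-1}. $$
\label{lem_curv}
\end{lemma}

\begin{proof}
From (\ref{eq_jacobi}) we have $Y(t) = \mathrm{Id} + t H_x - t^2 R(0)/2 + O(t^3)$, and hence
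$$ \log \det Y(t) = t \Tr H_x - \frac{t^2}{2} \left( \Ric(v,v) + \Tr (H_x^2) \right) + O(t^3). $$
Put $p = \partial_v \rho$ and $q = \Tr H_x$. By Lemma \ref{lem_sym}, the eigenvalues of $H_x$ are real
and one of them is zero, so $\Tr (H_x^2) \geq q^2/(n-1)$. Thus $\Psi_x'(0) = p - q$ and
$$ \Psi_x''(0) \geq \Ric(v,v) + \Hess \rho \,(v,v) + \frac{q^2}{n-1}. $$
This settles the case $N = \infty$, and also the case $N = n$, in which $p = 0$. In all other cases
$(N-n)(N-1) > 0$, and the lemma follows from
\[ \frac{p^2}{N-n} + \frac{q^2}{n-1} - \frac{(p-q)^2}{N-1}
= \frac{\big( (n-1)p + (N-n)q \big)^2}{(n-1)(N-n)(N-1)} \geq 0. \qedhere \]
\end{proof}

\subsection{The averaging formula}

Fix a Borel set $G$ of regular points, with $\mu(S \setminus G) = 0$, on which $x \mapsto H_x$ is a
Borel map. The set $\{ (x,t) \, ; \, x \in S, \, t \in A_x \}$ is Borel, being the union of the products
$S_{a,b} \times (a,b)$ with $a, b$ rational. By (\ref{eq_jacobi}), the number $J_x(t)$ depends
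continuously on $(\nabla u(x), H_x, t)$, so it is a Borel function of $(x,t)$ for $x \in G$.
To each $x \in G$ we attach the measure $m_x$ on its ray given by
$$ \int g \, dm_x = \int_{A_x} g(\Phi_t(x)) \, J_x(t) \, dt. $$
Consider also the positive Borel function
$$ w(x) = e^{-|u(x)|} \Big/ \int_{A_x} e^{-|u(x) + t|} \, dt \qquad \qquad (x \in S). $$
The denominator is finite, and by (\ref{eq_group}) it is constant on each ray. Consequently,
\begin{equation}
\int_{A_y} w(\Phi_s(y)) \, ds = 1 \qquad \qquad \text{for all } y \in S.
\label{eq_one}
\end{equation}

\begin{lemma}
For every Borel function $g: \cM \to [0, \infty)$,
$$ \int_S g \, d\mu = \int_G \left( \int g \, dm_x \right) w(x) \, d\mu(x). $$
\label{lem_average}
\end{lemma}

\begin{proof}
Fix $t \in \RR$. Apply the area formula to the map in (\ref{eq_bilip}), with $a = \min\{0,t\} - 1/k$
and $b = \max\{0,t\} + 1/k$. As $k \to \infty$, its domain increases to $\{ x \in S \, ; \, t \in A_x \}$
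and its image increases to $\{ y \in S \, ; \, -t \in A_y \}$. By monotone convergence,
$$ \int_{\{ x \in G \, ; \, t \in A_x \}} g(\Phi_t(x)) \, w(x) \, J_x(t) \, d\mu(x)
= \int_{\{ y \in S \, ; \, -t \in A_y \}} g(y) \, w(\Phi_{-t}(y)) \, d\mu(y). $$
Integrate over $t \in \RR$, exchange the order of integration on both sides, and use (\ref{eq_one}).
\end{proof}

It remains to index the measures by rays instead of by points.

\begin{proof}[Proof of Theorem \ref{thm_cond}]
Choose a positive Borel function $h \in L^1(\mu)$, and set $c(x) = \int h \, dm_x > 0$. By
Lemma \ref{lem_average}, the Borel function $c$ is finite almost everywhere. After removing a null set
from $G$, we may assume that it is finite on $G$. If $x$ and $y = \Phi_s(x)$ are two points of $G$
on the same ray, then $m_x = J_x(s) \, m_y$ by (\ref{eq_group}) and (\ref{eq_cocycle}). Hence the measure
$$ \mu_{\cI} = m_x / c(x) \qquad \qquad (x \in \cI \cap G) $$
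depends only on the ray $\cI$. For rays that miss $G$, put $\mu_{\cI} = 0$. Declare a set
$\cE \subseteq \cR$ to be $\nu$-measurable when $\pi^{-1}(\cE)$ is measurable, and let
$$ \nu(\cE) = \int_{G \cap \pi^{-1}(\cE)} c \, w \, d\mu. $$
Then (i) holds by definition, and almost every ray meets $G$.

\medskip
Let $E \subseteq \cM$ be a Borel set. The function $x \mapsto \mu_{\pi(x)}(E)$ agrees on $G$ with the
Borel function $m_x(E)/c(x)$. Thus $\cI \mapsto \mu_{\cI}(E)$ is $\nu$-measurable, and by
Lemma \ref{lem_average},
$$ \int_{\cR} \mu_{\cI}(E) \, d\nu(\cI) = \int_G m_x(E) \, w(x) \, d\mu(x) = \mu(E \cap S). $$
In particular, a $\mu$-null Borel set is $\mu_{\cI}$-null for almost every $\cI$. Every measurable set
lies between two Borel sets that differ by a null set, and (ii) follows.

\medskip
Almost every ray $\cI$ meets $G$ and satisfies $\mu_{\cI}(S \setminus G) = 0$. Fix such a ray and
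a point $x \in \cI \cap G$, and write $\gamma(s) = \Phi_s(x)$. Since $J_x > 0$, we have $\gamma(s) \in G$
for almost every $s \in A_x$. For these values of $s$, formula (\ref{eq_cocycle}) reads
$\Psi_x(s+t) = \Psi_x(s) + \Psi_{\gamma(s)}(t)$. Lemma \ref{lem_curv}, applied at the point $\gamma(s)$, gives
\begin{equation}
\Psi_x''(s) \geq \Ric_{\mu,N}(\dot{\gamma}(s), \dot{\gamma}(s)) + \frac{\Psi_x'(s)^2}{N-1}.
\label{eq_needle}
\end{equation}
Both sides are continuous in $s$, so (\ref{eq_needle}) holds throughout $A_x$. By the $CD(\kappa,N)$
condition, $\mu_{\cI} = \gamma_*(e^{-\Psi_x(s) - \log c(x)} ds)$ is a $CD(\kappa,N)$-needle. Since
$u(\gamma(s)) = u(x) + s$, a shift of the parameter yields (iii).
\end{proof}

\section{Guiding functions and mass balance}
\label{sec_monge}

From now on, $f \in L^1(\mu)$ has integral zero.

\begin{proof}[Proof of Theorem \ref{thm_guide}(A)]
Adding a constant to $v$ does not change $\int v f \, d\mu$, so we may restrict attention to
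$1$-Lipschitz functions that vanish at a fixed point $x_0$. These are bounded in absolute value by
$d(x_0, \cdot)$, and by the Arzel\`a--Ascoli theorem any sequence of them has a pointwise convergent
subsequence. Under (\ref{eq_moment}), dominated convergence now shows that a maximizer exists.
Every maximizer clearly satisfies (\ref{eq_guide}).

In general, choose compactly-supported functions $f_k$ of integral zero with $f_k \to f$ in $L^1(\mu)$.
Let $u_k$ be a maximizer for $f_k$ with $u_k(x_0) = 0$. Passing to a subsequence, we may assume that
$u_k$ tends pointwise to a $1$-Lipschitz function $u$. Suppose that $v$ is $1$-Lipschitz and that
$|v - u| \leq L$ for a constant $L$. The functions
$$ v_k = \max \left\{ u_k - L, \, \min \{ v, u_k + L \} \right\} $$
are $1$-Lipschitz, so $\int (v_k - u_k) f_k \, d\mu \leq 0$. Since $|v_k - u_k| \leq L$ and
$v_k - u_k \to v - u$ pointwise, we obtain (\ref{eq_guide}) in the limit.
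\end{proof}

Fix a guiding function $u$ for $f$. Let $Z$ be the set of points outside $S$ that lie on a
calibrated curve, necessarily as its initial or final point.

\begin{lemma}
$\mu(Z) = 0$.
\label{lem_ends}
\end{lemma}

\begin{proof}
The function $\beta(x) = \sup A_x$ is Borel on $S$, as $\{ \beta > b \} = \bigcup_k S_{-1/k, \, b}$
for $b > 0$. Its level sets $B_t = \{ \beta = t \}$ are disjoint, so all but countably many of them are
null. Choose positive numbers $t_k \to 0$ with $\mu(B_{t_k}) = 0$.

Suppose that $z \in Z$ is the final point of a calibrated curve $\gamma: [-\eps, 0] \to \cM$.
For $0 < t < \eps$, the point $x = \gamma(-t)$ lies in $S$, and $z = \Phi_t(x)$. Also $\beta(x) \geq t$,
with equality because $z \notin S$. Hence all such points $z$ belong to $\bigcup_k \Phi_{t_k}(B_{t_k})$,
where each map is applied wherever it is defined. This union is null: by Lemma \ref{lem_lip}, the map
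$\Phi_{t_k}$ is locally-Lipschitz on the intersection of its domain with each $S_{a,b}$, and countably
many of these sets cover $S$. Initial points are handled by replacing $u$ with $-u$.
\end{proof}

\begin{lemma}
Let $E \subseteq \cM \setminus Z$ be a measurable set such that $E \cap S$ is a union of rays.
Then $\int_E f \, d\mu = 0$.
\label{lem_balance}
\end{lemma}

\begin{proof}
The set $\cM \setminus (Z \cup E)$ satisfies the same assumptions as $E$, and by Lemma \ref{lem_ends}
the integrals of $f$ over these two sets add up to zero. It is thus enough to prove that
$\int_E f \, d\mu \geq 0$, and we may assume that $E \neq \emptyset$. For a non-empty compact set
$K \subseteq E$ define
$$ g(x) = \min_{y \in K} \left[ u(y) + d(x,y) \right] - u(x) \geq 0. $$
For $\delta > 0$, the function $v = \min \{ u + g, u + \delta \}$ is $1$-Lipschitz and $0 \leq v - u \leq \delta$.
By (\ref{eq_guide}) we have $\int \min \{ g/\delta, 1 \} f \, d\mu \leq 0$. Letting $\delta \to 0^+$
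we get $\int_{\{ g > 0 \}} f \, d\mu \leq 0$, that is,
\begin{equation}
\int_{\{ g = 0 \}} f \, d\mu \geq 0.
\label{eq_zero}
\end{equation}
We claim that $K \subseteq \{ g = 0 \} \subseteq E \cup Z$. The first inclusion is clear. If $g(x) = 0$
and $x \notin K \cup Z$, then $x$ is joined to some $y \in K$ by a calibrated curve. Neither point is
in $Z$, so both are in $S$, and they lie on the same ray. Hence $x \in E$, proving the claim.
From the claim, (\ref{eq_zero}) and Lemma \ref{lem_ends},
$$ \int_E f \, d\mu \geq - \int_{E \setminus K} |f| \, d\mu. $$
By inner regularity, the right-hand side can be made arbitrarily close to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_guide}(B)]
Lemma \ref{lem_balance} applies to every measurable subset of $\cM \setminus (S \cup Z)$. Since $Z$ is
null, $f = 0$ almost everywhere outside $S$. Next, let $\nu$ and $\{ \mu_{\cI} \}$ have the properties
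listed in Theorem \ref{thm_cond}. Property (ii) extends from indicators to $\mu$-integrable functions by
linearity and monotone convergence. Thus $F(\cI) = \int f \, d\mu_{\cI}$ is $\nu$-integrable.
Let $\cE \subseteq \cR$ be $\nu$-measurable. Then $\pi^{-1}(\cE)$ is a measurable union of rays,
and since $\mu_{\cI}$ is carried by $\cI$,
$$ \int_{\cE} F \, d\nu = \int_{\pi^{-1}(\cE)} f \, d\mu = 0 $$
by Lemma \ref{lem_balance}. Hence $F = 0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_guide}(C) and of Theorem \ref{thm_loc}]
Let $u$ be any guiding function; one exists by Theorem \ref{thm_guide}(A). Take $\nu$ and
$\{ \mu_{\cI} \}$ from Theorem \ref{thm_cond}, and let $\Omega$ consist of the rays of $u$ and of the
singletons $\{x\}$ with $x \notin S$. Such a singleton is the image of a minimizing geodesic defined on
the one-point interval $\{ u(x) \}$. Let $\mu_{\{x\}}$ be the Dirac mass at $x$, and extend $\nu$ to $\Omega$
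by adding the push-forward of $\mu|_{\cM \setminus S}$ under $x \mapsto \{x\}$. The singletons contribute
$\mu(E \setminus S)$ to $\int_\Omega \mu_{\cI}(E) \, d\nu(\cI)$. Thus parts (i) and (ii) of
Theorem \ref{thm_loc} follow from Theorem \ref{thm_cond}, and part (iii) follows from
Theorem \ref{thm_guide}(B).
\end{proof}

\begin{remark}{\rm
The lower bound on $\Ric_{\mu,N}$ was not used in deriving (\ref{eq_needle}). Therefore the three theorems
hold on every geodesically-convex weighted manifold, provided that $\kappa$ is replaced by
$\Ric_{\mu,N}(\dot{\gamma}, \dot{\gamma})$ in the definition of a needle. These are the variants
for ``$N$-curvature needles'' in \cite{K}.
}\end{remark}

\end{document}
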